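\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Broadening, Narrowing and Algebraic Tails of Interacting Wannier Functions for Bosons in an Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the self-consistent Wannier function of repulsive bosons on a lattice of dimension $d\le3$. At large filling, for any lattice depth and mean-field strength, each optimal Bloch function is the lowest state of a linear Schr\"odinger equation with a momentum-dependent coupling. The Wannier function is then never exponentially localized. Under an explicit gap condition it decays as $r^{-(d+1)}$, and we give the amplitude. In a deep lattice, for any filling and any finite $U/J$, we express the changes of the Wannier function, of $J$ and $U$, and of the clock shift through Bose-Hubbard correlation functions. Repulsion broadens the function when the zone-averaged removal energy lies above the band center, and narrows it when that energy lies below. Narrowing occurs at weak repulsion and deep in the Mott regime at unit filling. In one dimension the same law holds for the natural orbitals of the exact ground state.
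\end{abstract}
\maketitle

\section{Introduction}

A lattice model rests on a choice of Wannier functions~\cite{Wannier}. They reduce a continuous system to one orbital per site, with a tunneling parameter $J$ and an on-site interaction $U$. The usual choice is the lowest single-particle band, whose Wannier function is exponentially localized~\cite{Kohn,Nenciu}. The Bose-Hubbard model of cold atoms was first obtained in this way~\cite{Jaksch}.

Cold atoms are clean enough to reveal the error of this choice. The clock shifts of Mott shells show that $U$ falls as the occupation grows~\cite{Campbell}. The effect has been described with variational and mean-field orbitals~\cite{Li,Liang} and with multi-orbital expansions~\cite{Johnson,Bissbort,Luhmann,Dutta}. The latter dress the state of a site according to its occupation. They do not ask which single band is best for a correlated ground state.

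Wu and coworkers posed that question as a variational problem~\cite{WuShi,Wu}, which also has a time-dependent version~\cite{Sakmann,Major}. Zhu and Wu~\cite{Zhu} solved it numerically in the Bogoliubov superfluid and in the deep Mott insulator. They found broadened Wannier functions in both cases and left the region in between open.

For fermions it is known that optimized orbitals can contract~\cite{Kurzyk}. The closest analytical work is that of Brosco, Ying and Lorenzana~\cite{Brosco}. For two fermions on two sites, they showed that the weakly occupied orbital feels an attractive potential which survives as the interaction vanishes and shrinks the Wannier functions. They argued that the departure from the single-particle orbitals persists in extended systems.

In this work we find the global minimizer of the bosonic problem in two complementary limits, in up to three dimensions. One is large filling, where the deformation of the orbitals may be large. The other is a deep lattice, where the correlations may be arbitrarily strong, so that the region left open in Ref.~\cite{Zhu} is included. We obtain a sharp criterion for broadening and an algebraic decay law. Both limits are taken on a finite lattice of arbitrary size.

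Section II formulates the problem. Section III solves it in the superfluid regime and derives the tail. Section IV follows the solution from the superfluid to the Mott insulator. Section V applies it to the clock shift.

\section{Self-consistent Wannier functions}

We set $\hbar$, the mass and the lattice constant to one. There are $N\ge2$ bosons in a periodic box of $M=L^d$ cells, with $d\le3$, $L\ge3$ and filling $\bar n=N/M$. The Hamiltonian is
\begin{equation}
\hat H=\int\hat\psi^\dagger H_0\hat\psi+\frac g2\int\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi ,
\label{H}
\end{equation}
where $g>0$, $H_0=-\frac12\nabla^2+V$, and $V$ is real, smooth, periodic and not constant. From now on, single-particle integrals and norms refer to the cell centered at the origin unless stated otherwise.

A band is a family $\psi=\{\psi_k\}$ of normalized Bloch functions, one for each of the $M$ quasi-momenta. Its Wannier function is $W=M^{-1}\sum_k\psi_k$. Every function with orthonormal translates has this form. Substituting $\hat\psi=M^{-1/2}\sum_kb_k\psi_k$ gives
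\begin{align}
H[\psi]={}&\sum_k\langle\psi_k,H_0\psi_k\rangle\,b_k^\dagger b_k\nonumber\\
&+\frac g{2M}\sum\Big(\int\psi_k^*\psi_p^*\psi_q\psi_s\Big)b_k^\dagger b_p^\dagger b_qb_s ,
\label{Hpsi}
\end{align}
with $k+p\equiv q+s$ modulo reciprocal vectors. No term is dropped. Following Ref.~\cite{Wu}, we call a band optimal if it minimizes the lowest $N$-particle eigenvalue $E[\psi]$ of $H[\psi]$.

We minimize under a cutoff $\langle\psi_k,H_0\psi_k\rangle\le E_c$, as any finite basis would. The cutoff may be arbitrarily large, and the minimizers found below do not reach it. It bounds the $\psi_k$ in the Sobolev space $H^1$. Since $H^1$ embeds compactly in $L^4$, the quartic coefficients are bounded and weakly continuous, and an optimal band exists. If $n_k=\langle b_k^\dagger b_k\rangle>0$ and the cutoff is not reached, variation of $\psi_k$ gives the equation of Refs.~\cite{Wu,Zhu},
\begin{align}
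&(H_0-\nu_k)\psi_k=-F_k,\nonumber\\
&F_k=\frac g{Mn_k}\sum_{p,q,s}\langle b_k^\dagger b_p^\dagger b_qb_s\rangle\,\psi_p^*\psi_q\psi_s .
\label{EL}
\end{align}
The Hubbard parameters of the band are
\begin{align}
U[W]&=g\int_{\rm box}|W|^4,\nonumber\\
J[W]&=-\frac1M\sum_k\langle\psi_k,H_0\psi_k\rangle\cos k_1 .
\end{align}
We say that $W$ is broadened if $U[W]$ is below its single-particle value, and narrowed if it is above. The letters $c$ and $C$ denote positive constants that do not depend on the parameter being sent to a limit.

\section{Superfluid regime}

\subsection{The optimal band}

Let $N\to\infty$ with $\lambda=g(N-1)/M$ fixed. The condensate $\phi>0$ is the normalized periodic minimizer of
\[
e[f]=\langle f,H_0f\rangle+\frac\lambda2\int|f|^4 .
\]
With $\mu=e[\phi]+\frac\lambda2\int\phi^4$, define
\[
\hat D=H_0+\lambda\phi^2-\mu,\qquad\hat K=\lambda\phi^2 ,
\]
so that $\hat D\phi=0$. Write $D_k$ and $K_k$ for their expectation values in $\psi_k$, and put $\kappa=\max\lambda\phi^2$.

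Let $\Lambda_k(\theta)=\Lambda_{-k}(\theta)$ be the lowest eigenvalue of $\hat D-\theta\hat K$ at quasi-momentum $k$. The identity $\langle\phi f,\hat D\phi f\rangle=\frac12\int\phi^2|\nabla f|^2$ gives $\Lambda_k(0)\ge c|k|^2$ in the first zone. For $k\ne0$ set
\begin{equation}
e_k=\min_{\theta>0}\frac{\Lambda_k(\theta)}{\theta(\theta+2)} .
\label{ek}
\end{equation}
The quotient tends to $+\infty$ as $\theta\to0$ and to zero from below as $\theta\to\infty$. Its minimizers therefore form a nonempty compact set.

\begin{theorem}
Fix $V$, $L$, $\lambda>0$ and a sufficiently large $E_c$. As $N\to\infty$,
\begin{equation}
\min_\psi E[\psi]=Ne[\phi]+\sum_{k\ne0}e_k+o(1).
\label{energy}
\end{equation}
Every sequence of optimal bands has a subsequence that converges in $H^1$, up to phases. In the limit $\psi_0=\phi$ and $\psi_{-k}=\psi_k^*$. For $k\neq0$, $\psi_k$ is a lowest Bloch solution of
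\begin{equation}
\big[H_0+(1-\theta_k)\lambda\phi^2\big]\psi_k=(\mu-\omega_k)\psi_k ,
\label{linear}
\end{equation}
where $\theta_k$ is a minimizer in Eq.~(\ref{ek}). Moreover,
\begin{equation}
\omega_k=\sqrt{D_k^2+2D_kK_k},\qquad\theta_k=\frac{D_k+\omega_k}{K_k}.
\label{theta}
\end{equation}
\end{theorem}

\begin{proof}
The first two steps adapt the rigorous Bogoliubov theory of Refs.~\cite{Seiringer,LNSS} to a variable band.

\emph{Condensation.} Let $\hat\rho=\hat\psi^\dagger\hat\psi$ be the density within the band. The interaction equals $\frac g2\int_{\rm box}(\hat\rho^2-\Pi\hat\rho)$, with $\Pi=M^{-1}\sum_k|\psi_k|^2$. The second term is bounded by $CgN\le C$. In the first we use $[\hat\rho-(N-1)\phi^2/M]^2\ge0$. This gives
\begin{equation}
H[\psi]\ge Ne[\phi]+\sum_kD_kb_k^\dagger b_k-C.
\label{lower}
\end{equation}
Placing all atoms in $\phi$ shows that the optimal energy $E$ is at most $Ne[\phi]$. Let $X=\sum_{k\ne0}b_k^\dagger b_k$. In the ground state of an optimal band, Eq.~(\ref{lower}) gives $\langle X\rangle\le C$ and $D_0\le C/N$. Hence $\|\psi_0-\phi\|_{H^1}\le CN^{-1/2}$ after a choice of phase.

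Momentum conservation forbids terms with exactly three zero indices. The terms that change $X$ thus have one or two zero indices, change $X$ by at most two, and have size $O(X+1)$. With $Y=(X+1)^{1/2}$,
\[
\langle Y(H[\psi]-E)Y\rangle=\tfrac12\langle[Y,[H[\psi],Y]]\rangle\le C .
\]
By Eq.~(\ref{lower}) the left side is at least $c\langle X^2\rangle-C\langle X+1\rangle$. Therefore $\langle X^2\rangle\le C$.

\emph{Quadratic Hamiltonian.} Label the $N$-particle states by the occupations of the modes $k\ne0$. Then $b_0^\dagger b_0=N-X$, and the pair terms carry the factor $\sqrt{(N-X)(N-X-1)}$. Terms with one zero index are $O(N^{-1/2}(X+1)^{3/2})$, and those with none are $O(X^2/N)$. Expanding in $X/N$, and replacing $\psi_0$ by $\phi$ in the quadratic part, we obtain
\begin{align}
H[\psi]&=Ne[\psi_0]+H_B+O\big(N^{-1/2}(X+1)^{3/2}\big),\nonumber\\
H_B&=\sum_{k\ne0}\Big[(D_k+K_k)b_k^\dagger b_k\nonumber\\
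&\qquad\qquad+\tfrac12\big(B_kb_k^\dagger b_{-k}^\dagger+{\rm h.c.}\big)\Big],
\label{HB}
\end{align}
where $B_k=\lambda\int\phi^2\psi_k^*\psi_{-k}^*$. The error has expectation $O(N^{-1/2})$, and $e[\psi_0]\ge e[\phi]$.

\emph{Minimization.} Let a tilde denote the average over $\pm k$. The Cauchy-Schwarz inequality gives $|B_k|^2\le K_kK_{-k}\le\tilde K_k^2$. Equality holds throughout only if $\psi_{-k}\propto\psi_k^*$. The ground-state energy of $H_B$ is
\begin{equation}
\frac12\sum_{k\ne0}\Big[\sqrt{(\tilde D_k+\tilde K_k)^2-|B_k|^2}-\tilde D_k-\tilde K_k\Big].
\label{EB}
\end{equation}
For $D,K>0$, differentiation shows that
\begin{equation}
\frac{\sqrt{D^2+2DK}-D-K}2=\min_{\theta>0}\frac{D-\theta K}{\theta(\theta+2)},
\label{key}
\end{equation}
with the single minimizer $\theta=(D+\sqrt{D^2+2DK})/K$. The right side is linear in $D$ and $K$ at fixed $\theta$, and $\tilde D_k-\theta\tilde K_k\ge\Lambda_k(\theta)$. So Eq.~(\ref{EB}) is at least $\sum_ke_k$. Equality holds exactly for the bands described in the theorem, and then $\Lambda_k(\theta_k)=D_k-\theta_kK_k=-\omega_k$.

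Such bands exist, because at $k\equiv-k$ the eigenfunction may be taken real. Their one-particle energies are bounded independently of $E_c$. Taking one of them, with the ground state of $H_B$ truncated to $X\le N$, gives the matching upper bound. This proves Eq.~(\ref{energy}).

Finally, take a weakly convergent sequence of optimal bands. The $K_k$ and $B_k$ converge, the $D_k$ are lower semicontinuous, and Eq.~(\ref{EB}) is nondecreasing in them. The limit therefore minimizes Eq.~(\ref{EB}). There $B_k\ne0$, so the monotonicity is strict and the $D_k$ converge. This gives convergence in $H^1$.
\end{proof}

Once $\phi$ is known, the coupled equations (\ref{EL}) are thus reduced to a linear problem and one scalar minimization for each $k$. The Hartree and exchange terms alone would give the potential $2\lambda\phi^2$. Pair scattering out of the condensate subtracts $(1+\theta_k)\lambda\phi^2$. By Eq.~(\ref{theta}), the net potential is attractive exactly when $4D_k>K_k$. Since $\theta_kK_k\ge2D_k$, it does not vanish as $\lambda\to0$. This last property is the bosonic counterpart of the effect found in Ref.~\cite{Brosco}.

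\subsection{The tail}

Equation (\ref{linear}) does not involve $L$, so we may now let the lattice grow. Let $\Delta_1$ be the top of the first band of $\hat D$, and $\Delta_2$ the bottom of the second. Let $\phi_k$ be the lowest Bloch functions of $\hat D$, and put $\kappa_1=\min_k\langle\phi_k,\hat K\phi_k\rangle$. The second part of the next theorem assumes
\begin{equation}
\Delta_2-\Delta_1>5(\kappa/\kappa_1)^2(\Delta_1+\kappa_1).
\label{gap}
\end{equation}
In a deep lattice $\kappa/\kappa_1\approx2^{d/2}$, and the condition says that $\bar nU$ is a small enough fraction of the band gap.

Under Eq.~(\ref{gap}) the $\phi_k$ can be chosen analytic and periodic in $k$, with $\phi_0=\phi$~\cite{Nenciu}. For a potential with cubic symmetry, write $\Lambda_k(0)=k^2/2m^*+O(k^4)$ and
\[
\zeta=\hat D^{-1}(\hat K-K_0)\phi,\qquad\chi=\langle\hat K\phi,\zeta\rangle .
\]
Here $K_0=\lambda\int\phi^4$, and the inverse is taken on periodic functions orthogonal to $\phi$. Since $V$ is not constant, neither is $\phi$, and $\zeta\ne0$.

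\begin{theorem}
Consider the limiting bands of Theorem 1.

(a) For every $\lambda>0$ and every choice of phases, $\sum_r|r|^2\|W(\cdot+r)\|$ diverges as $L\to\infty$. In particular, $W$ is not exponentially localized.

(b) Let $V$ have cubic symmetry and assume Eq.~(\ref{gap}). Then the band is unique and $K_0>2\chi$. With the phases $\langle\phi_k,\psi_k\rangle>0$, the Wannier function of the infinite lattice satisfies
\begin{align}
W(x+r)={}&-\frac{\Gamma(\frac{d+1}2)\,\pi^{-\frac{d+1}2}}{\sqrt{m^*(K_0-2\chi)}}\,\frac{\zeta(x)}{|r|^{d+1}}\nonumber\\
&+O(|r|^{-d-2}),
\label{tail}
\end{align}
where $r$ is a lattice vector and the error is measured in $L^2$ over the cell.
\end{theorem}

\begin{proof}
(a) Suppose that the sum stays bounded along a sequence $L\to\infty$. Then $u_k=e^{-ik\cdot x}\sum_re^{-ik\cdot r}W(x+r)$ interpolates the periodic parts of the $\psi_k$ and has two uniformly bounded $k$ derivatives. This remains true near $k=0$ after rephasing so that $\langle\phi,u_k\rangle>0$. Take $k=(2\pi/L,0,\dots)$. Since $u_{-k}=u_k^*$,
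\[
{\rm Re}\,u_k=\phi+O(k^2),\qquad{\rm Im}\,u_k=O(|k|).
\]
Equation (\ref{linear}) reads
\[
(\hat D-ik\cdot\nabla+k^2/2+\omega_k)u_k=\theta_k\hat Ku_k .
\]
Multiply by $\zeta$, integrate, and take the real part. Using $\hat D\phi=0$, $\langle\zeta,\phi\rangle=0$ and $\omega_k\le\kappa\theta_k$, we get $\theta_k[\chi+O(k^2)]=O(k^2)$. As $\chi>0$, this means $\theta_k=O(k^2)$. But Eq.~(\ref{theta}) gives $\theta_k\ge\sqrt{2\Lambda_k(0)/\kappa}\ge c|k|$, a contradiction.

(b) Put $\eta_k=-e_k$. The left side of Eq.~(\ref{key}) is at most $-K^2/4(D+K)$. Using $\phi_k$ as a trial function gives
\[
\eta_k\ge\eta_*=\frac{\kappa_1^2}{4(\Delta_1+\kappa_1)} .
\]
Since $\Lambda_k(\theta)\ge-\theta\kappa$, we have $\eta_k\le\kappa/2$, and every minimizer lies below $\theta_*=\kappa/\eta_*$. For $0\le\theta\le\theta_*$, the gap above $\Lambda_k(\theta)$ is at least $\Delta_2-\kappa\theta_*-\Delta_1$. By Eq.~(\ref{gap}) this exceeds $\kappa^2/4\eta_*$.

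The variance of $\hat K$ in any state is at most $\kappa^2/4$. Second-order perturbation theory therefore gives $-\partial_\theta^2\Lambda_k\le2\eta_*-c$. Consequently
\[
G_k(\theta)=\Lambda_k(\theta)+\eta_k\theta(\theta+2)
\]
satisfies $G_k''\ge c$ on $[0,\theta_*]$. It is nonnegative, and its zeros are the minimizers. So $\theta_k$ is unique, and by the implicit function theorem it is analytic for $k\ne0$.

Take a limit point $(\theta,\eta)$ of $(\theta_k,\eta_k)$ as $k\to0$. The limiting function $G$ is nonnegative and strictly convex, and it vanishes at both $0$ and $\theta$. Thus $\theta=0$. We have $\Lambda_0(\theta)=-K_0\theta-\chi\theta^2+O(\theta^3)$. The condition $G'(0)=0$ gives $\eta=K_0/2$, and $G''(0)>0$ gives $K_0>2\chi$.

Now expand the stationarity condition $\theta(\theta+2)\partial_\theta\Lambda_k=2(\theta+1)\Lambda_k$ in powers of $\theta$. It takes the form
\[
\theta^2a(\theta,k)=2(1+\theta)\Lambda_k(0),
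\]
with $a$ analytic and $a(0,0)=K_0-2\chi$. Hence $\theta_k$ is an analytic function of $\sqrt{\Lambda_k(0)}$ and $k$ near the origin. Its leading term is $\gamma|k|$, where $\gamma=[m^*(K_0-2\chi)]^{-1/2}$.

The lowest eigenfunction of $\hat D-\theta\hat K$ is not orthogonal to $\phi_k$, because the energy of $\phi_k$ lies below the second eigenvalue. With our phases it is therefore analytic in $(k,\theta)$. Its $\theta$ derivative at the origin is $\zeta$. It follows that
\[
\psi_k=\phi_k+\gamma|k|\,\zeta+\varrho_k,\qquad\|\partial_k^j\varrho_k\|\le C_j|k|^{2-|j|},
\]
near $k=0$ for every multi-index $j$. Elsewhere $\psi_k$ is smooth.

In $W(x+r)=\int e^{ik\cdot r}\psi_k(x)\,d^dk/(2\pi)^d$, the smooth parts decay faster than any power. The transform of $|k|$ is $-\Gamma(\frac{d+1}2)\pi^{-(d+1)/2}|r|^{-d-1}$. Split $\varrho_k$ smoothly into shells $|k|\sim2^{-l}$. Integration by parts bounds the contribution of each by $C2^{-l(d+2)}(1+2^{-l}|r|)^{-d-3}$, and these sum to $O(|r|^{-d-2})$.
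\end{proof}

The tail comes from the phonon. The energy $\omega_k\propto|k|$ enters the coupling $\theta_k$ and puts a cusp into the band, although the single-particle band is isolated and analytic.

\section{From superfluid to Mott insulator}

\subsection{The deformation at arbitrary $U/J$}

We now fix $N$ and $L$ and take $V=V_0\sum_i\sin^2\pi x_i$, with well frequency $\Omega=\pi\sqrt{2V_0}$. Let $\psi_k^0$ and $E_k^0$ be the lowest single-particle band, and $w$ its real, even Wannier function. Put $J=J[w]$, $U=U[w]$ and $\varepsilon_k=-2J\sum_i\cos k_i$. Functions on the cell are rescaled unitarily by $y=\sqrt\Omega\,x$.

We use the following standard facts as $V_0\to\infty$~\cite{Simon,Outassourt}. The band is $E_k^0=\bar E+\varepsilon_k+o(J)$, with $J/\Omega\to0$ and $\bar E/\Omega\to d/2$. The next band lies higher by $\Omega+o(\Omega)$. On the cell, every $\psi_k^0$ tends in $H^1$ to $\Phi=\pi^{-d/4}e^{-y^2/2}$.

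We consider the limit
\begin{equation}
V_0\to\infty,\quad U/\Omega\to0,\quad J/U\to\tau\in[0,\infty),
\label{limit}
\end{equation}
where $\tau=0$ is allowed at integer filling. The ratio $E_c/\Omega$ is fixed at any value above $d/2$. The Bose-Hubbard model
\[
H_{\rm BH}=\sum_k\varepsilon_kb_k^\dagger b_k+\frac U2\sum_ja_j^\dagger a_j^\dagger a_ja_j
\]
at $J/U=\tau$ has a unique ground state $\Psi_*$. From here on $n_k$ denotes the occupation in $\Psi_*$. Define
\begin{equation}
c_k=\frac1{\sqrt M}\sum_je^{-ik\cdot j}a_j^\dagger a_ja_j,\qquad R_k=\frac{\langle b_k^\dagger c_k\rangle}{n_k}.
\end{equation}

All $n_k$ are positive. For $\tau=0$ they equal $\bar n$. For $\tau>0$ the state $\Psi_*$ has positive Fock amplitudes. If $b_k\Psi_*=0$, then $b_{-k}\Psi_*=0$ by complex conjugation. Also $c_k\Psi_*=0$, because $[b_k,H_{\rm BH}]=\varepsilon_kb_k+Uc_k$. Then $0=[b_{-k},c_k]\Psi_*=M^{-1}\sum_ja_j^2\Psi_*$, which contradicts positivity.

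The same commutator gives
\begin{equation}
UR_k=\mu_k-\varepsilon_k,\qquad\mu_k=E_N-\frac{\langle b_k^\dagger H_{\rm BH}b_k\rangle}{n_k},
\label{removal}
\end{equation}
where $E_N$ is the $N$-particle ground-state energy of $H_{\rm BH}$. Thus $\mu_k$ is the mean energy carried away by an atom removed at $k$, measured from the band center. It is the quantity that appears in the extended Koopmans theorem~\cite{MPL}. Since $\varepsilon_k$ has zero mean, the zone averages obey $U\bar R=\bar\mu$.

The shape of the deformation is set by the oscillator $h=\frac12(-\nabla_y^2+y^2-d)$. With $I=\int\Phi^4$, let
\[
\xi=h^{-1}(\Phi^3/I-\Phi),\qquad\alpha_d=\langle\xi,\Phi^3\rangle/I ,
\]
where $\xi\perp\Phi$. Mehler's formula gives $\langle\Phi^3,z^h\Phi^3\rangle=I^2(1-z^2/4)^{-d/2}$. Hence $\alpha_d=\int_0^1[(1-z^2/4)^{-d/2}-1]\,dz/z$, that is,
\[
\alpha_1=\ln\frac4{2+\sqrt3},\quad\alpha_2=\frac12\ln\frac43,\quad\alpha_3=\alpha_1+\frac2{\sqrt3}-1 .
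\]
The number $6\alpha_3\approx1.34$ is the three-body coefficient of Ref.~\cite{Johnson}.

\begin{theorem}
In the limit (\ref{limit}), every optimal band, with phases $\langle\psi_k^0,\psi_k\rangle>0$, satisfies
\begin{equation}
\psi_k=\psi_k^0-\frac U\Omega\big[R_k\,\xi+o(1)\big]
\label{deform}
\end{equation}
in $L^2$ and $L^4$ of the rescaled cell. Its parameters are
\begin{align}
\frac{U[W]}U&=1-\frac{4\alpha_d\,\bar\mu}\Omega+o(U/\Omega),\label{Ures}\\
J[W]&=J-\frac{\alpha_dU^2}{M\Omega}\sum_kR_k^2\cos k_1+o(U^2/\Omega).\label{Jres}
\end{align}
For $d=1$, Eqs.~(\ref{deform}) and (\ref{Ures}) also hold when $\psi_k$ is the most occupied natural orbital at quasi-momentum $k$ of the exact ground state of Eq.~(\ref{H}).
\end{theorem}

\begin{proof}
Let $\|f\|_1^2=\langle f,H_0f\rangle/\Omega$. Since $\sin^2\pi x\ge4x^2$ on the cell, this norm controls $\|\nabla_yf\|$ and $\|yf\|$. Bounded sequences therefore have subsequences that converge in $L^2$ and $L^4$. In particular, all quartic coefficients of an admissible band are $O(U)$. Let $Q_k$ project off $\psi_k^0$, and put
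\[
\delta_k=Q_k\psi_k,\qquad t_k=\langle\delta_k,(H_0-E_k^0)\delta_k\rangle\ge c\,\Omega\|\delta_k\|_1^2 .
\]

\emph{Convergence of the state.} We have $E[\psi]\le E[\psi^0]=N\bar E+E_N+o(U)$. The interaction is nonnegative, so $\sum_kt_k\langle b_k^\dagger b_k\rangle\le CU$. Along a subsequence, the ground state of $H[\psi]$ converges to some $\Psi_\infty$ in the fixed finite-dimensional Fock sector.

If $b_k\Psi_\infty\ne0$, then $t_k=O(U)$ and $\psi_k\to\Phi$. If $b_k\Psi_\infty=0$, every quartic term containing the mode $k$ has expectation $o(U)$ and vanishes in $\Psi_\infty$. The remaining quartic coefficients tend to those of $H_{\rm BH}$. Hence
\[
E[\psi]\ge N\bar E+\langle\Psi_\infty,H_{\rm BH}\Psi_\infty\rangle+o(U).
\]
It follows that $\Psi_\infty=\Psi_*$ up to a phase. All $n_k$ are positive, so $\|\delta_k\|_1\to0$ for every $k$, and the cutoff is not reached.

\emph{The deformation.} Equation (\ref{EL}) now applies, and $F_k/U\to R_k\Phi^3/I$ in $L^{4/3}$. Testing it with $\psi_k^0$ gives $\nu_k=E_k^0+O(U)$. Projecting it gives
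\begin{equation}
(H_0-\nu_k)\delta_k=-Q_kF_k .
\label{proj}
\end{equation}
On the range of $Q_k$ we have $H_0-\nu_k\ge cH_0$. Testing with $\delta_k$ then yields $\|\delta_k\|_1=O(U/\Omega)$.

Every limit point $f$ of $\Omega\delta_k/U$ is orthogonal to $\Phi$. By testing Eq.~(\ref{proj}) with compactly supported functions, it solves $hf=-R_k(\Phi^3/I-\Phi)$. Thus $f=-R_k\xi$, which proves Eq.~(\ref{deform}). Testing once more with $\delta_k$ gives
\begin{equation}
t_k=\frac{U^2}\Omega\big[\alpha_dR_k^2+o(1)\big],
\label{tk}
\end{equation}
and hence Eq.~(\ref{Jres}).

On the central cell, $w\to\Phi$ and $W-w=-(U/\Omega)[\bar R\xi+o(1)]$. On the other cells, $w\to0$ and $W-w=O(U/\Omega)$. Expanding $\int|W|^4$ proves Eq.~(\ref{Ures}).

\emph{Natural orbitals.} Let $d=1$ and $T=\sum_iH_0(x_i)$, and define $\|\cdot\|_1$ on $N$-body states with $T$ in place of $H_0$. By the trace inequality, the contact interaction is a form $\mathcal V$ with $|\mathcal V(A,B)|\le CU\|A\|_1\|B\|_1$.

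Write the exact ground state as $\Psi_\parallel+\Psi_\perp$, where $\Psi_\parallel$ has all atoms in the single-particle band. Its energy is $E=N\bar E+O(U)$, and $T-E\ge cT$ on the complement of the band. Testing the Schr\"odinger equation with $\Psi_\perp$ gives $\|\Psi_\perp\|_1=O(U/\Omega)$. Comparing energies as above gives $\Psi_\parallel\to\Psi_*$.

The one-body density matrix is block diagonal in $k$. Its block $\Gamma_k$ satisfies $\langle\psi_k^0,\Gamma_k\psi_k^0\rangle\to n_k$ and $Q_k\Gamma_kQ_k=O(U^2/\Omega^2)$.

To find the off-diagonal part, take a normalized $f\perp\psi_k^0$ of quasi-momentum $k$. Put $\tilde f=(H_0-E_k^0)^{-1}f$ and $A=a^\dagger(\tilde f)b_k\Psi_\parallel$, where $a^\dagger(\tilde f)$ creates an atom in $\tilde f/\sqrt M$. Then $\|A\|_1=O(1/\Omega)$, and
\[
(T-E)A=a^\dagger(f)b_k\Psi_\parallel+O(U/\Omega)
\]
is orthogonal to $\Psi_\parallel$. Testing the Schr\"odinger equation with $A$ gives, up to $O(U^2/\Omega^2)$,
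\begin{align*}
\langle f,\Gamma_k\psi_k^0\rangle&=\langle b_k\Psi_\parallel,a(f)\Psi_\perp\rangle=-\mathcal V(A,\Psi_\parallel)\\
&=-\|b_k\Psi_\parallel\|^2\langle\tilde f,F_k\rangle .
\end{align*}
Here $F_k$ is evaluated with $\psi^0$ and $\Psi_\parallel$. The leading eigenvector of $\Gamma_k$ therefore has
\[
\delta_k=-(H_0-E_k^0)^{-1}Q_kF_k+o(U/\Omega)
\]
in $L^2$, as in Eq.~(\ref{proj}). The Cauchy-Schwarz inequality gives $\|Q_k\Gamma_k\psi_k\|_1\le C\|\Psi_\perp\|_1$, so the expansion also holds in $L^4$. Equations (\ref{deform}) and (\ref{Ures}) follow as before.
\end{proof}

\subsection{Broadening or narrowing}

By Eq.~(\ref{Ures}), the Wannier function of a sufficiently deep lattice is broadened if $\bar\mu>0$ and narrowed if $\bar\mu<0$. For $d=1$ this is a property of the exact ground state as well as of the single-band ansatz. The sign can be determined in four cases.

\emph{Atomic limit.} For $\tau=0$ we have $R_k=\bar n-1$. For $\bar n\ge2$ this gives the known broadening~\cite{Li,Zhu}, with $U[W]/U\simeq1-4\alpha_d(\bar n-1)U/\Omega$.

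\emph{Weak repulsion.} For every $N$ and $L$, the function is narrowed whenever
\begin{equation}
U(N-1)/M<dJ .
\label{weak}
\end{equation}
To see this, put $x_N=E_N-E_{N-1}-\varepsilon_0$. The variational principle gives $\mu_k\le\varepsilon_0+x_N$. Now add an atom with $b_0^\dagger$ to the $(N-1)$-particle ground state, whose expectation values we mark with a prime. We have $[b_0,c_0^\dagger]=2(N-1)/M$ on that state, and $U\langle b_0^\dagger c_0\rangle'\le n_0'x_{N-1}$ by Eq.~(\ref{removal}). This trial state yields
\[
x_N\le\frac{n_0'x_{N-1}+2U(N-1)/M}{n_0'+1}.
\]
Since $x_1=0$, induction gives $x_N\le2U(N-1)/M$. With $\varepsilon_0=-2dJ$, Eq.~(\ref{weak}) implies $\bar\mu<0$.

\emph{Mott regime at unit filling.} For $\bar n=1$ and small $\tau>0$, the ground state is $(1+\tau\sum a_i^\dagger a_j)|1,\dots,1\rangle+O(\tau^2)$. The sum runs over ordered pairs of neighbors. With $s_k=2\sum_i\cos k_i$,
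\[
n_k=1+4\tau s_k+O(\tau^2),\qquad\langle b_k^\dagger c_k\rangle=2\tau s_k+O(\tau^2).
\]
The zone average of $\langle b_k^\dagger c_k\rangle$ is $\langle a_j^\dagger a_j^\dagger a_ja_j\rangle=8d\tau^2+O(\tau^3)$, and that of $s_k^2$ is $2d$. Hence $\bar R=-8d\tau^2+O(\tau^3)$. The function is narrowed here too.

\emph{Large filling.} Let $N\to\infty$ in $H_{\rm BH}$ with $K=\bar nU$ and $J$ fixed. The first two steps in the proof of Theorem 1 apply, with $D_k=\varepsilon_k-\varepsilon_0$ and $K_k=B_k=K$. Since $H_B$ has a gap, $\Psi_*$ tends to its ground state, with $\langle X^2\rangle$ bounded. For $k\neq0$ we then have $U\langle b_k^\dagger c_k\rangle\to K(2n_k+\langle b_k^\dagger b_{-k}^\dagger\rangle)$ and $\langle b_k^\dagger b_{-k}^\dagger\rangle\to-(1+\theta_k)n_k$. Therefore
\[
UR_k\to K(1-\theta_k)=K-D_k-\omega_k ,
\]
which also holds at $k=0$ and agrees with Eq.~(\ref{linear}).

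The zone average of $(D_k+\omega_k)/K$ decreases strictly with $K$, so there is a single threshold. For a long chain, the average is an elementary integral, and the threshold $x=\bar nU/J$ solves
\begin{equation}
x=2+\frac2\pi\Big[\sqrt{2x}+(2+x)\arctan\sqrt{2/x}\Big].
\end{equation}
The root is $x\approx7.3$. The function is narrowed below this value and broadened above it.

\section{Clock shift}

A weak pulse transfers atoms to a second internal state that feels the same lattice. The mean shift of the line is $2\pi\,\delta\nu=2\sigma E_{\rm int}/N$~\cite{Oktel}. Here $E_{\rm int}$ is the interaction energy, and $\sigma=(a_{21}-a_{11})/a_{11}$ is the relative change of the scattering length.

Let $\delta\nu_0$ be the shift in the ground state of $H[\psi^0]$, and put $S(\tau)=\sum_kn_kR_k^2$. In the limit (\ref{limit}), the optimal band gives
\begin{equation}
2\pi(\delta\nu-\delta\nu_0)=-\frac{2\sigma\alpha_dU^2}{N\Omega}\big[2S-\tau S'+o(1)\big].
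\label{clock}
\end{equation}

To derive this, keep the optimal band fixed and multiply the interaction by a factor $s$. Then $E_{\rm int}$ is the $s$ derivative of the energy at $s=1$. By Eqs.~(\ref{deform}) and (\ref{tk}), the Hamiltonian differs from that of the single-particle band by
\[
\frac{\alpha_dU^2}\Omega\sum_k\big[R_k^2b_k^\dagger b_k-sR_k(b_k^\dagger c_k+c_k^\dagger b_k)\big]+o(U^2/\Omega).
\]
The unperturbed ground level is separated from the others by at least $cU$. First-order perturbation theory therefore holds uniformly near $s=1$ and may be differentiated. Let a hat denote Bose-Hubbard values at $J/U=\tau/s$. The expectation of the sum is
\[
\sum_k\hat n_k(R_k-s\hat R_k)^2-s^2S(\tau/s).
\]
The first term has zero derivative at $s=1$, and the second gives Eq.~(\ref{clock}).

In the atomic limit $S=N(\bar n-1)^2$, and the correction equals $\sigma(\bar n-1)(U[W]-U)$. This justifies, within the single-band theory, the use of $U[W]$ for the Mott shells in Ref.~\cite{Zhu}.

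The same substitution fails at weak repulsion. There $S$ is analytic in $1/\tau$ and has a positive limit. The correction (\ref{clock}) then reduces the magnitude of the shift, although $U[W]>U$.

Equation (\ref{clock}) contains only the effect of deforming the band. Virtual excitations that no single band can represent add terms of the same order~\cite{Johnson}, and a comparison with experiment must include them.

\section{Conclusion}

We have solved the self-consistent Wannier problem for bosons at large filling and in deep lattices. In the first limit the optimal band follows from a linear equation, and the phonon destroys exponential localization. In the second, the deformation is fixed at every $U/J$ by the removal energies of the Bose-Hubbard model. The broadening reported in Ref.~\cite{Zhu} holds on one side of a sharp criterion, and repulsion narrows the function on the other side. At finite $U/J$ the relative change in a deep lattice is small, of order $J/\Omega$, while the large-filling solution also covers deformations of order one.

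Our error estimates are not uniform in the lattice size. They do not give the critical behavior at the Mott transition or the tail at finite filling. We have also not shown that the narrowing at unit filling, proved for both small and large $U/J$, persists at all intermediate values.

\end{document}
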